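\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand\calA{\mathcal A}
\newcommand\calC{\mathcal C}
\newcommand\calE{\mathcal E}
\newcommand\calH{\mathcal H}
\newcommand\calJ{\mathcal J}
\newcommand\calL{\mathcal L}
\newcommand\calN{\mathcal N}
\newcommand\calO{\mathcal O}
\newcommand\calS{\mathcal S}
\newcommand\CC{\mathbb C}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tE{\widetilde E}
\newcommand\cusp{\mathrm{cusp}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Cut-off functions and the Schwartz space of $G/U_P$]{Cut-off functions and the Schwartz space of parabolic basic affine space}
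\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a non-archimedean local field and let $P=MU_P$ be a parabolic subgroup. Braverman and Kazhdan attach two Schwartz spaces to $X_P=G/U_P$. Both are obtained from compactly supported functions, one by means of the asymptotic Hecke algebra $\calJ(G)$ and the other by means of normalized intertwining operators.

We give a short proof of their theorem that the $M$-cuspidal parts of these spaces coincide and are preserved by the intertwining operators. The point is that, at any one value of the spectral parameter, $\calJ(G)$ supplies the operators of multiplication by functions on a partial flag variety. The theorem then follows by a partition of unity.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Notation}
Throughout, $F$ is a non-archimedean local field, $\calO$ is its ring of integers and $\mathbf G$ is a split connected reductive group over $\calO$. Put $G=\mathbf G(F)$ and $K_0=\mathbf G(\calO)$. The letter $K$ is reserved for open normal subgroups of $K_0$. We fix a split maximal torus $T$ defined over $\calO$ and, without loss of generality, consider only Levi subgroups containing $T$. Conjugations between such subgroups are always performed by elements of $N_G(T)\cap K_0$.

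For a Levi subgroup $M$ let $\Ass(M)$ be the finite set of parabolic subgroups $P=MU_P$. We write $\overline P$ for the opposite of $P$ and $\delta_P$ for its modulus character. The Hecke algebra and the Harish-Chandra Schwartz algebra are denoted by $\calH(G)$ and $\calC(G)$.

\subsection{The space $\calS(X_P)$}
The group $G\times M$ acts unitarily on $L^2(X_P)$, where $X_P=G/U_P$ and right translations by $M$ are twisted by $\delta_P^{1/2}$. Let $\calS_c(X_P)$ be the subspace of locally constant functions of compact support. Braverman and Kazhdan \cite{BK2} introduced an algebra $\calJ(G)$ with $\calH(G)\subset\calJ(G)\subset\calC(G)$ (see Definition \ref{D:J}). It acts on $L^2(X_P)$, and one defines $\calS(X_P)$ as the linear span
$$
\calS(X_P)=\calJ(G)\cdot\calS_c(X_P).
$$

\subsection{The space $\calS'(X_P)$}\label{SS:Phi}
For $P,Q\in\Ass(M)$ let $\Phi_{P,Q}:L^2(X_P)\to L^2(X_Q)$ be normalized intertwining operators (cf. \cite[Theorem 2.1]{Ar}). They are unitary, commute with $G\times M$ and satisfy
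\begin{equation}\label{E:cocycle}
\Phi_{P,P}=\mathrm{id},\qquad \Phi_{Q,S}\circ\Phi_{P,Q}=\Phi_{P,S}.
\end{equation}
Only their effect on the $M$-cuspidal spectrum matters here, and there the word ``normalized'' is made precise in Definition \ref{D:norm}. That definition covers the operators built from corank one factors as in \cite[Section 5]{BK3}. It also loses no generality, since the theorem below fails for every other rational normalization (Proposition \ref{P:unique}). Put
$$
\calS'(X_P)=\sum_{Q\in\Ass(M)}\Phi_{Q,P}(\calS_c(X_Q)).
$$
Both Schwartz spaces are smooth $M$-modules, and the subscript ``cusp'' refers to their $M$-cuspidal summands. Our purpose is to prove the following result, which is Theorem 1.7 of \cite{BK3}.

\begin{Thm}\label{T:main}
Let $P,Q\in\Ass(M)$.
\begin{enumerate}
\item $\calS'(X_P)_{\cusp}=\calS(X_P)_{\cusp}$.
\item $\Phi_{P,Q}$ maps $\calS(X_P)_{\cusp}$ isomorphically onto $\calS(X_Q)_{\cusp}$.
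\end{enumerate}
\end{Thm}

\subsection{An example}
The mechanism is already visible for $G=SL(2,F)$. At a point of reducibility the intertwining operator may map the locally constant functions on $\mathbb P^1(F)$ onto the smooth measures of total mass zero. The Hecke algebra preserves this image, but multiplying it by cut-off functions produces all smooth measures.

In general we show that cut-off functions repair the failure of $\Phi_{P,Q}$ to be surjective at a given point (Lemma \ref{L:span}), and that they come from $\calJ(G)$ (Lemma \ref{L:cutoff}). Cramer's rule does the rest.

\subsection{Relation to earlier work}
For a Borel subgroup the theorem was conjectured in \cite[Section 3]{BK2}, in terms of the Schwartz space of \cite{BK1}. The unramified and the regular components are treated in \cite{BK2}, the former by equivariant $K$-theory. See also \cite{Da} for $SL(2)$. The approach of \cite{BK3} is to compute the relevant block of $\calJ(G)$ in corank one and then to pass to higher rank through duality, reflexivity and chains of neighboring parabolics. The last steps of that passage are not written out in the version we cite. The proof below replaces all of these steps by the two lemmas just mentioned.

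Two ideas are taken from \cite{BK3}: one should work near a character using a parabolic for which it is positive, and elements of $\calJ(G)$ can be produced by symmetrization (done there in corank one). Suzuki \cite[Section 4]{Su} describes the blocks of $\calJ(G)$ in characteristic zero and classifies their simple modules by means of Harish-Chandra's commuting algebra theorem. Our Lemma \ref{L:J} is one direction of his Proposition 4.1, and we include its proof. Lemma \ref{L:cutoff} is an elementary substitute for his Proposition 4.3. It allows us to dispense with the classification, and we never decompose an induced representation. The test function in Lemma \ref{L:span} is the one usually employed to show that intertwining integrals are non-zero. The multiplication operators form Mackey's system of imprimitivity.

Sections \ref{S:int} and \ref{S:J} contain definitions and classical facts, the latter labelled as Claims. The proof occupies Sections \ref{S:cut} and \ref{S:end}. Section \ref{S:norm} concerns the choice of the operators $\Phi_{P,Q}$ and is not used in the proof.

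\section{Intertwining operators}\label{S:int}

\subsection{Positive characters}
Let $\Psi(M)$ be the complex torus of unramified characters of $M$. The subgroup $\Psi_t(M)$ of unitary characters is Zariski dense in it. Fix a sign $\epsilon=\pm1$. For $\chi\in\Psi(M)$ and a root $\alpha$ of $T$ define a real number $\la\chi,\alpha\ra$ by
$$
|\chi(\alpha^\vee(x))|=|x|^{\epsilon\la\chi,\alpha\ra},\qquad x\in F^\times.
$$
We call $\chi$ {\em $P$-positive} if $\la\chi,\alpha\ra\geq0$ for all roots $\alpha$ in $U_P$, and we denote the set of such $\chi$ by $C_P$. The sets $C_P$, $P\in\Ass(M)$, cover $\Psi(M)$. Both signs occur in the definitions of $\calJ(G)$ in the literature (compare \cite{BK2} and \cite{Su}), and everything below holds for either of them.

\subsection{Induced representations}
From now on we fix $M$ and an irreducible unitary cuspidal representation $(\sigma,E)$ of $M$. We abbreviate $\Psi=\Psi(M)$, $\Psi_t=\Psi_t(M)$, $\calA=\CC[\Psi]$ and $\sigma_\chi=\sigma\otimes\chi$. The representation $\pi_{P,\chi}=i_{GP}(\sigma_\chi)$ acts by left translations on smooth functions $\phi:G\to E$ such that
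$$
\phi(gmu)=\delta_P(m)^{-1/2}\sigma_\chi(m)^{-1}\phi(g),\qquad m\in M,\ u\in U_P.
$$
Restriction to $K_0$ realizes all the $\pi_{P,\chi}$ on one $K_0$-module $V_P$. The spaces $V_P^K$ are finite-dimensional. A family of operators is called rational, or regular at a point, if it is so on each of them.

We normalize Haar measures on unipotent subgroups by giving volume $1$ to the intersection with $K_0$. The following is \cite[Th\'eor\`eme IV.1.1]{W}.

\begin{Claim}
For $\chi$ in a non-empty open subset of $\Psi$ the integral
$$
(I_{P,Q}(\chi)\phi)(g)=\int_{U_Q\cap U_{\overline P}}\phi(gu)\,du
$$
converges absolutely for all $\phi\in\pi_{P,\chi}$. It extends to a rational family of operators $V_P\to V_Q$ intertwining $\pi_{P,\chi}$ with $\pi_{Q,\chi}$.
\end{Claim}

\begin{Def}\label{D:norm}
Let $\Phi_{P,Q}(\chi)=r_{P,Q}(\chi)I_{P,Q}(\chi)$, where the $r_{P,Q}$ are rational functions depending only on the isomorphism class of $\sigma_\chi$. Assume that these operators satisfy \eqref{E:cocycle} and are unitary on $\Psi_t$. We call them {\em normalized} if for all $P,Q\in\Ass(M)$:
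\begin{enumerate}
\item[(N1)] $\Phi_{P,Q}$ is regular at $\chi$ whenever $\la\chi,\alpha\ra\geq0$ for all roots $\alpha$ in $U_Q\cap U_{\overline P}$;
\item[(N2)] $r_{P,Q}$ is regular and non-zero at $\chi$ whenever all these inequalities are strict.
\end{enumerate}
\end{Def}

By (N1), $\Phi_{P,Q}$ is regular on $C_Q$ and on $C_{\overline P}$. The requirement in \ref{SS:Phi} is that for each $\sigma$ the operators on $L^2$ be given by a normalized family, as in \eqref{E:transform} below.

\subsection{The group $\Gamma$}
Let $\Gamma\subset\Psi\rtimes(N_G(M)/M)$ be the group of pairs $\gamma=(\psi,w)$ with $w\sigma\simeq\sigma_\psi$, and let $\Gamma_0=\Gamma\cap\Psi$. Comparing central characters shows that $\Gamma$ is finite and that each such $\psi$ is unitary. Hence the action $\gamma\chi=\psi\cdot w\chi$ on $\Psi$ satisfies $\gamma C_Q=C_{wQ}$.

Represent $w$ by $n\in N_G(T)\cap K_0$, and choose $\theta\in GL(E)$ with $\theta\sigma(n^{-1}mn)=\sigma_\psi(m)\theta$ for all $m\in M$. The map
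$$
\lambda_\gamma:V_Q\to V_{wQ},\qquad(\lambda_\gamma\phi)(k)=\theta\phi(kn)
$$
is an isomorphism $\pi_{Q,\chi}\to\pi_{wQ,\gamma\chi}$ for every $\chi$. By Schur's lemma it is independent of the choices, and multiplicative in $\gamma$, up to constant factors. A change of variables gives
\begin{equation}\label{E:lambda}
\lambda_\gamma I_{P,Q}(\chi)=I_{wP,wQ}(\gamma\chi)\lambda_\gamma.
\end{equation}

\section{Paley--Wiener theorems and the algebra $\calJ(G)$}\label{S:J}

The algebra $\calC(G)$ acts on admissible tempered representations, compatibly with all $G$-morphisms between them. We recall the definition given in \cite{BK2}.

\begin{Def}\label{D:J}
An element $j\in\calC(G)$ belongs to $\calJ(G)$ if, for every parabolic $R=LU_R$ and every irreducible tempered representation $\tau$ of $L$, the function $\psi\mapsto i_{GR}(\tau\otimes\psi)(j)$ on $\Psi_t(L)$ extends to a rational function on $\Psi(L)$ which is regular at all $R$-positive characters.
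\end{Def}

\subsection{Families of endomorphisms}
Let $\calE_K$ be the space of collections $\eta=(\eta_Q)_{Q\in\Ass(M)}$ of rational functions $\eta_Q:\Psi\to\End(V_Q^K)$ such that $\eta_Q$ is regular on $C_Q$ and
\begin{equation}\label{E:compat}
I_{P,Q}\,\eta_P=\eta_Q\,I_{P,Q}\qquad\text{for all }P,Q.
\end{equation}
One may replace $I_{P,Q}$ by $\Phi_{P,Q}$ here. By \eqref{E:lambda} the formula
\begin{equation}\label{E:action}
(\gamma\eta)_Q(\chi)=\lambda_\gamma\,\eta_{w^{-1}Q}(\gamma^{-1}\chi)\,\lambda_\gamma^{-1}
\end{equation}
defines an action of $\Gamma$ on $\calE_K$.

For $j\in\calJ(G)$ let $j_Q$ be the rational extension of $\chi\mapsto\pi_{Q,\chi}(j)$. It is regular on $C_Q$. The $j_Q$ satisfy \eqref{E:compat} and are invariant under \eqref{E:action}, because this is so on $\Psi_t$. To go in the opposite direction we use two results of Harish-Chandra. The first is \cite[Proposition III.4.1]{W}. The second is the surjectivity in the Plancherel isomorphism \cite[Th\'eor\`eme VII.2.5]{W}, applied to one component (see also \cite[Theorem 1.32]{So}).

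\begin{Claim}\label{C:HC}
\begin{enumerate}
\item An irreducible tempered representation of a Levi subgroup $L$ is a direct summand of some $i_{LS}(\omega)$, where $S=M'U_S$ is a parabolic subgroup of $L$ and $\omega$ is a discrete series representation of $M'$.
\item Let $\eta_Q:\Psi_t\to\End(V_Q^K)$, $Q\in\Ass(M)$, be a collection of smooth functions which is invariant under \eqref{E:action} and satisfies \eqref{E:compat} away from the poles of $I_{P,Q}$. Then there is a $K$-biinvariant $j\in\calC(G)$ with the following properties. It acts on $\pi_{Q,\chi}^K$ by $\eta_Q(\chi)$ for all $Q$ and all $\chi\in\Psi_t$. It acts by zero on representations induced from discrete series pairs $(M',\omega)$ not conjugate to any $(M,\sigma_\chi)$.
\end{enumerate}
\end{Claim}

\begin{Lem}\label{L:J}
For every $\Gamma$-invariant $\eta\in\calE_K$ there is $j\in\calJ(G)$ such that $j_Q=\eta_Q$ on $V_Q^K$ for all $Q$.
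\end{Lem}

\begin{proof}
Since $\Psi_t\subset C_Q$, Claim \ref{C:HC}(2) provides $j\in\calC(G)$. Let $R,L,\tau$ be as in Definition \ref{D:J}, and choose $S,M',\omega$ by Claim \ref{C:HC}(1). Put $Q=SU_R$. By induction in stages $i_{GR}(\tau\otimes\psi)$ is a direct summand of $i_{GQ}(\omega\otimes\psi|_{M'})$, cut out by a projector which on functions on $K_0$ does not depend on $\psi$.

If $(M',\omega)$ is not conjugate to any $(M,\sigma_\chi)$, then $j$ acts by zero for all unitary $\psi$. Otherwise, conjugating all the data, we may assume that $(M',\omega)=(M,\sigma_{\chi_0})$ with $\chi_0\in\Psi_t$. Then $j$ acts through $\eta_Q(\chi_0\psi|_M)$. If $\psi$ is $R$-positive, then $\la\chi_0\psi|_M,\alpha\ra$ is zero for the roots of $L$ and non-negative for the roots in $U_R$. So $\chi_0\psi|_M$ lies in $C_Q$, where $\eta_Q$ is regular. Thus $j\in\calJ(G)$.
\end{proof}

\subsection{Functions on $X_P$}
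Let $(\widetilde\sigma,\tE)$ be the contragredient of $\sigma$. For a smooth $M$-module $N$ let $N_\sigma$ be the Bernstein summand attached to $\widetilde\sigma$ \cite{BD}. Thus $\calH(M)_\sigma$, formed with respect to right translations, is the block which acts non-trivially on $\sigma$. The functor $N\mapsto N_\sigma$ is exact, and $N_{\cusp}$ is the direct sum of the $N_\sigma$ over all $\sigma$ modulo unramified twists.

We regard elements of $E\otimes\tE$ and of $V_P\otimes\tE$ as finite rank operators defined on $E$. An element $\psi\in\Gamma_0$ acts on functions from $\Psi$ to these spaces by $(\psi f)(\psi\chi)=\theta f(\chi)\theta^{-1}$. The next statement is the cuspidal case of the Paley--Wiener and Plancherel theorems for $M$ (see \cite[Theorem 25]{Ber} and \cite[Th\'eor\`eme VIII.1.1]{W}).

\begin{Claim}
The map sending $f$ to $\chi\mapsto\sigma_\chi(f)$ is an isomorphism of $\calH(M)_\sigma$ onto $(\calA\otimes E\otimes\tE)^{\Gamma_0}$. Up to a constant factor it carries the norm of $L^2(M)$ to the $L^2$-norm on $\Psi_t$ of Hilbert--Schmidt valued functions.
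\end{Claim}

Since $G=K_0P$, a function $f$ on $X_P$ amounts to the $(K_0\cap P)$-equivariant family of functions $f_k(m)=\delta_P(m)^{1/2}f(km)$ on $M$, where $k\in K_0$. Put $\widehat f(\chi)(k)=\sigma_\chi(f_k)$. Applying the Claim to each $f_k$ we get an isomorphism
\begin{equation}\label{E:mellin}
\calS_c(X_P)_\sigma\simeq(\calA\otimes V_P\otimes\tE)^{\Gamma_0},\qquad f\mapsto\widehat f.
\end{equation}
It extends to an embedding of the closure of $\calS_c(X_P)_\sigma$ in $L^2(X_P)$ into $L^2$-functions on $\Psi_t$. This is the spectral decomposition through which $\calJ(G)$ and $\Phi_{P,Q}$ act:
\begin{equation}\label{E:transform}
\widehat{jf}(\chi)=j_P(\chi)\widehat f(\chi),\qquad
\widehat{\Phi_{P,Q}f}(\chi)=\Phi_{P,Q}(\chi)\widehat f(\chi).
\end{equation}

\section{Cut-off functions}\label{S:cut}

In this section we fix $Q\in\Ass(M)$ and $\chi\in C_Q$. Let $R=LU_R$ be the parabolic subgroup determined by $|\chi|$: the roots of $L$ are those with $\la\chi,\alpha\ra=0$, and the roots in $U_R$ are those with $\la\chi,\alpha\ra>0$. For $S\in\Ass(M)$ we have $\chi\in C_S$ if and only if $S\subset R$. For such $S$, in particular for $S=Q$, a locally constant function $h$ on
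$$
G/R=K_0/(K_0\cap R)
$$
acts on $V_S$ by multiplication. We denote this operator by $h$ as well.

\begin{Lem}\label{L:span}
Let $P\in\Ass(M)$. Then $V_Q$ is spanned by the vectors $h\cdot\Phi_{P,Q}(\chi)v$, where $v\in V_P$ and $h$ is a locally constant function on $G/R$.
\end{Lem}

\begin{proof}
Let $Y$ be the image of $\Phi_{P,Q}(\chi)$ and put $Q'=(Q\cap L)U_{\overline R}$. Then $\overline{Q'}\subset R$, so by (N1) all three operators in the identity $\Phi_{Q',Q}=\Phi_{P,Q}\Phi_{Q',P}$ are regular at $\chi$. Moreover $U_Q\cap U_{\overline{Q'}}=U_R$, so (N2) applies to $r_{Q',Q}$. Hence $I_{Q',Q}$ is regular at $\chi$, and the image of $I_{Q',Q}(\chi)$ lies in $Y$.

Let $\phi\in V_Q$. Define $\xi\in V_{Q'}$ by
$$
\xi(ul\overline u)=\phi(l),\qquad u\in K_0\cap U_R,\quad l\in K_0\cap L,\quad\overline u\in K_0\cap U_{\overline R},
$$
and by $\xi=0$ outside the open compact set of such products. For any $\chi'\in\Psi$ the corresponding vector of $\pi_{Q',\chi'}$ is supported in $(K_0\cap U_R)\overline R$. If $l\in K_0\cap L$ and $u\in U_R$, its value at $lu=(lul^{-1})l$ is therefore $\phi(l)$ when $u\in K_0$ and $0$ otherwise. Thus
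$$
(I_{Q',Q}(\chi')\xi)(l)=\phi(l),\qquad l\in K_0\cap L,
$$
in the domain of convergence, and by rationality also at $\chi'=\chi$. Elements of $V_Q$ are right invariant under $K_0\cap U_R$, so we have found an element of $Y$ which agrees with $\phi$ on $K_0\cap R$.

The space $Y$ is $K_0$-stable. Applying the above to the translates of $\phi$, we get for every $x\in G/R$ an element of $Y$ which agrees with $\phi$ over $x$. Both vectors are smooth, so they agree over a neighborhood of $x$. By compactness there are a finite partition of $G/R$ into open sets $D_i$ and vectors $y_i\in Y$ such that $\phi=\sum1_{D_i}\cdot y_i$.
\end{proof}

\begin{Lem}\label{L:cutoff}
Let $h$ be a $K$-invariant function on $G/R$. Then there is $j\in\calJ(G)$ such that $j_Q(\chi)=h$ on $V_Q^K$.
\end{Lem}

\begin{proof}
We restrict all operators to $K$-invariants. The finitely many matrices $\Phi_{S,Q}$, $S\in\Ass(M)$, are regular at $\chi$. So there is $a\in\calA$ with $a(\chi)=1$ such that every $a\Phi_{S,Q}$ is regular on all of $\Psi$. Multiplying $a$ by a suitable element of $\calA$, we may also assume that every $a\Phi_{S,Q}$ vanishes on the finite set $\Gamma\chi\setminus\{\chi\}$. Put
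$$
\eta_S=\Phi_{Q,S}\circ h\circ(a\Phi_{S,Q}).
$$
Since $\Phi_{Q,S}$ is regular on $C_S$, \eqref{E:cocycle} shows that $\eta\in\calE_K$. For $\chi'\in\Gamma\chi\cap C_S$ we have
\begin{equation}\label{E:values}
\eta_S(\chi')=
\begin{cases}h,&\chi'=\chi,\\0,&\chi'\neq\chi.\end{cases}
\end{equation}
The second case holds by the choice of $a$. In the first case $S\subset R$, so $I_{Q,S}$ is given by an integral over a subgroup of $R$. It therefore commutes with $h$, and $\eta_S=ah$.

Let $\gamma=(\psi,w)\in\Gamma$. Since $\gamma^{-1}\chi\in C_{w^{-1}Q}$, formulas \eqref{E:action} and \eqref{E:values} show that $(\gamma\eta)_Q(\chi)$ equals $\lambda_\gamma h\lambda_\gamma^{-1}$ if $\gamma$ lies in the stabilizer $\Gamma_\chi$ of $\chi$, and $0$ otherwise. If $\gamma\in\Gamma_\chi$, then $w$ fixes $|\chi|$. Its representative $n$ then normalizes $R$ and so belongs to $R$. Hence $h(kn)=h(k)$, that is, $\lambda_\gamma h\lambda_\gamma^{-1}=h$. It remains to apply Lemma \ref{L:J} to
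$$
\frac1{|\Gamma_\chi|}\sum_{\gamma\in\Gamma}\gamma\eta .
$$
\end{proof}

\section{End of the proof of Theorem \ref{T:main}}\label{S:end}

\subsection{The module $\calL$}
Let $\calL$ be the $\calA$-module of collections $f=(f_Q)_{Q\in\Ass(M)}$ with $f_Q\in\CC(\Psi)\otimes V_Q$, such that $f_Q$ is regular on $C_Q$ and $f_Q=\Phi_{P,Q}f_P$ for all $P,Q$. Such a collection is determined by any one of its components. The group $K_0$ acts on $\calL$, and so does $\calJ(G)$, by $(jf)_Q=j_Qf_Q$. Both actions are $\calA$-linear.

Since $\Phi_{P,Q}$ is regular on $C_Q$, every element of $\calA\otimes V_P$ is the $P$-component of an element of $\calL$. We denote by $\calL_P\subset\calL$ the resulting copy of $\calA\otimes V_P$.

\begin{Lem}\label{L:local}
Let $\calN\subset\calL$ be a $K_0$-stable $\calA$-submodule. Assume that $\{f_Q(\chi)\mid f\in\calN\}=V_Q$ for all $Q$ and all $\chi\in C_Q$. Then $\calN=\calL$.
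\end{Lem}

\begin{proof}
Let $f\in\calL$, and choose $K$ fixing $f$. Given $\chi\in\Psi$, choose $Q$ with $\chi\in C_Q$. Averaging over $K$, we find $f^1,\dots,f^d\in\calN^K$ such that the $f^i_Q(\chi)$ form a basis of $V_Q^K$. By Cramer's rule $f_Q=\sum a_if^i_Q$ with rational functions $a_i$ regular at $\chi$. Clearing denominators, we see that the ideal $\{a\in\calA\mid af\in\calN\}$ does not vanish at $\chi$. As $\chi$ is arbitrary, this ideal contains $1$.
\end{proof}

\begin{Thm}\label{T:L}
For every $P\in\Ass(M)$ we have
$$
\sum_{Q\in\Ass(M)}\calL_Q=\calL=\calJ(G)\cdot\calL_P.
$$
\end{Thm}

\begin{proof}
We apply Lemma \ref{L:local} to the two outer modules. The left one satisfies its assumption because $\calL_Q$ contains the constants $V_Q$.

For the right one, let $\chi\in C_Q$ and $\phi\in V_Q$. By Lemma \ref{L:span} we can write $\phi=\sum h_i\cdot\Phi_{P,Q}(\chi)v_i$. Choose $K$ fixing all the $h_i$ and $v_i$, and let $j^i\in\calJ(G)$ correspond to $h_i$ under Lemma \ref{L:cutoff}. Regard $v_i$ as an element of $\calL_P$. Then $f=\sum j^iv_i$ satisfies $f_Q(\chi)=\phi$.
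\end{proof}

\subsection{Theorem \ref{T:L} implies Theorem \ref{T:main}}
Take $P$-components in Theorem \ref{T:L} and tensor with $\tE$:
$$
\sum_Q\Phi_{Q,P}(\calA\otimes V_Q\otimes\tE)=\calJ(G)\cdot(\calA\otimes V_P\otimes\tE).
$$
Now average over $\Gamma_0$. This operation commutes with the operators $j_P$ and $\Phi_{Q,P}$, so \eqref{E:mellin} and \eqref{E:transform} give
$$
\sum_Q\Phi_{Q,P}(\calS_c(X_Q)_\sigma)=\calJ(G)\cdot\calS_c(X_P)_\sigma.
$$
All the operators here commute with $M$, so the two sides are $\calS'(X_P)_\sigma$ and $\calS(X_P)_\sigma$. Summing over $\sigma$ we obtain assertion (1). By \eqref{E:cocycle}, $\Phi_{P,Q}$ is an isomorphism of $M$-modules $\calS'(X_P)\to\calS'(X_Q)$, so (2) follows from (1). \qed

\section{Some remarks on the normalization}\label{S:norm}

\subsection{Construction from corank one}
We recall why normalized operators exist, for either sign $\epsilon$. Let $\Sigma(P,Q)$ be the set of reduced roots of the connected center of $M$ in $U_Q\cap U_{\overline P}$. One calls $P,Q$ neighbors if this set has one element. Part (1) of the next statement is in \cite[IV.1, IV.3]{W}. Part (2) is due to Harish-Chandra and Silberger; see \cite[1.5--1.10]{He}.

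\begin{Claim}
\begin{enumerate}
\item $I_{P,Q}$ is the composition of the operators attached to the steps of any shortest chain of neighbors from $P$ to $Q$. On $\Psi_t$ its adjoint is $I_{Q,P}$.
\item To each reduced root $\beta$ one can attach a function
$$
\rho_\beta=c\,\frac{(1-z_\beta)(1+z_\beta)}{(1-sz_\beta)(1+tz_\beta)}
$$
such that, whenever $\Sigma(P,Q)=\{\beta\}$, we have $I_{Q,P}I_{P,Q}=(\rho_\beta\rho_{-\beta})^{-1}$, and the poles of $I_{P,Q}$ are simple and lie among the zeros of $\rho_\beta$.

Here $c>0$ and $s,t\in(0,1]$ depend only on $\pm\beta$. The function $z_\beta=z_{-\beta}^{-1}$ is a character of $\Psi/\Gamma_0$ times a constant of modulus one. For a root $\alpha$ restricting to a positive multiple of $\beta$, the numbers $1-|z_\beta(\chi)|$ and $\la\chi,\alpha\ra$ have the same sign.
\end{enumerate}
\end{Claim}

Put $r_{P,Q}=\prod_{\beta\in\Sigma(P,Q)}\rho_\beta$. For neighbors, $\rho_\beta$ has no zeros or poles where $|z_\beta|<1$, and $\rho_\beta I_{P,Q}$ is regular where $|z_\beta|\leq1$. Also $\Phi_{Q,P}\Phi_{P,Q}=\mathrm{id}$, and $\Phi_{P,Q}$ is unitary on $\Psi_t$ because $\overline{\rho_\beta}=\rho_{-\beta}$ there. Multiplying along a shortest chain gives (N1), (N2) and unitarity in general.

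If $Q,S$ are neighbors, then one of them lies on a shortest chain from $P$ to the other. This gives \eqref{E:cocycle} for such $Q,S$, and the general case follows by induction. The factor written down in \cite[Section 5]{BK3} is $\rho_\beta$ with $t=1$, up to a unit of $\calA$.

Finally, we check that conditions (N1) and (N2) cannot be weakened.

\begin{Prop}\label{P:unique}
Let $\Phi'_{P,Q}$ be unitary $G\times M$-equivariant operators satisfying \eqref{E:cocycle}, which on the $\sigma$-component are rational multiples of $I_{P,Q}$. If either assertion of Theorem \ref{T:main} holds for $\Phi'$ and all $P,Q$, then these multiples satisfy {\rm (N1)} and {\rm (N2)}.
\end{Prop}

\begin{proof}
Since (1) implies (2), we may assume (2). Write $\Phi'_{P,Q}=b\,\Phi_{P,Q}$ with $b\in\CC(\Psi)^\times$ and $\Phi$ as constructed above. By Theorem \ref{T:main} for $\Phi$, multiplication by $b^{\pm1}$ preserves the transform of $\calS(X_Q)_\sigma$, which is a non-zero subspace of $\calL\otimes\tE$. If $f\neq0$ belongs to it, then $b^nf_S$ is regular on $C_S$ for all $n\in\mathbb Z$ and all $S$. Hence the divisor of $b$ meets no $C_S$, and $b$ is a unit of $\calA$. Multiplication by a unit does not affect (N1) or (N2).
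\end{proof}

\end{document}
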